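# Reconstructing complex 2D spatial modes of thermal and squeezed light from the intensity covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the covariance of camera frames, recorded behind one fixed passive optical element, determines the complex coherent modes of an arbitrary thermal beam. For $N$ input modes, $4N-4$ pixels suffice, which is minimal up to a logarithmic term. With $8N-16$ pixels, the covariance and the mean image determine any zero-mean Gaussian state, up to its overall phase and without a local oscillator. We derive error bounds, including shot noise, for two schemes. In one of them the number of frames is proportional to the Schmidt number, which is optimal for bright thermal light with one temporal mode per frame.

## I. Introduction

The spatial structure of a partially coherent beam is described by its coherent modes, the eigenfunctions of the first-order correlation function (CF) [1]. For twin beams from parametric down-conversion (PDC), they are also the Schmidt modes. Averchenko *et al.* [2] obtained 2D modes by diagonalizing the square root of the intensity covariance measured with a camera. Their method requires a real, non-negative CF. This excludes, in general, curved wavefronts, net orbital angular momentum, and coherence that changes sign.

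In this work, we remove that restriction and also allow the light to be squeezed. The data are still the mean and the covariance of camera frames. The only addition is a fixed, calibrated optical element in front of the camera.

For thermal light, the existing methods need prior knowledge, an external reference, or many more measurements. The recent measurement of over 3000 Schmidt modes [3] assumes a real, quasi-homogeneous CF. Phase-space tomography [4], speckle-based coherence measurement [5], on-chip tomography [6] and retrieval from near- and far-field images [7] use mean intensities. For an arbitrary CF of $N$ modes, any such method needs $N^2$ combinations of pixels and settings; fewer suffice if the rank is low [8]. Intensity correlations give phases when an external reference beam is added [9,10]. A bright frame with a single temporal mode can be inverted as a coherent speckle [11], but a frame with many temporal modes cannot.

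For squeezed light, homodyne detection [12,13] and single-shot interferometry [14] need a matched reference. The photon-counting scheme of Ref. [15] uses $2N^2+3N$ settings, including squeezing gates. The multimode reconstruction of Ref. [16] uses second- and third-order correlations together with the first-order coherences. Static networks have been designed for states with a fixed photon number [17,18], where a general two-photon state already needs on the order of $N^2$ detectors. To our knowledge, no earlier scheme determines every CF, or every zero-mean Gaussian state, with one setting, $O(N)$ detectors and no external reference.

Our approach has three steps. First, we read each column of the covariance matrix as the image of a coherent field, an observation familiar from ghost imaging [19]. Next, we recover these fields by phase retrieval [8,20]. Finally, we combine them so that their unknown phases cancel. For squeezed light, an exchange symmetry then separates the normal correlations from the anomalous ones.

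Section II gives the theory and the required number of pixels. Section III describes two schemes and the required number of frames, and Section IV concludes. The statistical estimates are proved in the Appendices. The work is analytical and contains no experiment or simulation.

## II. Theory

### A. Field and intensity correlation functions

Let the beam occupy $N\ge2$ orthonormal spatial modes with annihilation operators $a_x$. These can be the resolution cells of the cross-section, numbered by a single index as in Ref. [2], so that any vector folds back into a 2D profile. A zero-mean Gaussian state is specified by

$$G_{xy}=\langle a_y^\dagger a_x\rangle,\qquad F_{xy}=\langle a_xa_y\rangle. \tag{1}$$

Here $G$ is positive semidefinite and $F$ is symmetric. Thermal light has $F=0$. The modes $u_n$, the weights $\lambda_n$, the mean photon number $\nu$ and the Schmidt number $K$ are defined by

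$$G=\sum_n\lambda_nu_nu_n^\dagger,\qquad \nu=\operatorname{tr}G,\qquad K=\frac{\nu^2}{\operatorname{tr}G^2}. \tag{2}$$

A known passive element sends the beam to $m$ single-mode pixels. Pixel $j$ detects $b_j=v_j^\dagger a$, plus a vacuum contribution. We absorb a uniform detection efficiency into $G$ and $F$, so that

$$\sum_{j=1}^m v_jv_j^\dagger=\mathbb 1. \tag{3}$$

Each frame integrates a known number $T\ge1$ of independent, identically distributed temporal modes and yields photon counts $n_j$. Wick's theorem gives

$$I_j\equiv\frac{\langle n_j\rangle}{T}=v_j^\dagger Gv_j, \tag{4}$$

$$C_{jk}\equiv\frac{\operatorname{Cov}(n_j,n_k)-\delta_{jk}\langle n_j\rangle}{T}=|v_j^\dagger Gv_k|^2+|v_j^\dagger Fv_k^*|^2. \tag{5}$$

For $F=0$, Eq. (5) is the Siegert relation.

With a bare camera, the $v_j$ are the basis vectors, and these data do not fix even the weights. For example, take three pixels and let $G_\pm$ have unit diagonal and all other elements equal to $\pm1/2$. The two fields have the same $I$ and $C$, but their weights are $(2,\tfrac12,\tfrac12)$ and $(\tfrac32,\tfrac32,0)$. Moreover, replacing $G_{xy}$ by $|G_{xy}|$ never changes $K$ or the mean image. Agreement of these two quantities with theory therefore cannot confirm that a CF is non-negative.

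### B. Link between the covariance and coherent images

For any vector $w$, define the positive semidefinite matrix

$$R(w)=(Gw)(Gw)^\dagger+(Fw^*)(Fw^*)^\dagger. \tag{6}$$

Equation (5) then reads

$$C_{jk}=v_j^\dagger R(v_k)v_j. \tag{7}$$

Thus, column $k$ of the covariance is the image that the same optics would produce from two mutually incoherent fields, $Gv_k$ and $Fv_k^*$. For thermal light there is only one field. This holds however many modes the beam contains. Summing over $k$ with Eq. (3), we obtain

$$H\equiv\sum_kR(v_k)=G^2+FF^\dagger. \tag{8}$$

We call the optics *$r$-resolving* if the numbers $v_j^\dagger Rv_j$ distinguish any two positive semidefinite matrices $R$ of rank at most $r$. In particular, 1-resolving optics permits ordinary phase retrieval of every coherent beam.

### C. Coherent modes of thermal light

**Result 1.** *If the optics is 1-resolving, the covariance $C$ determines every thermal state. Otherwise, there are two different thermal states whose photon statistics coincide to all orders.*

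Indeed, for $F=0$ each $R(v_k)$ has rank at most one, so Eq. (7) determines it. Equation (8) then gives

$$G=\Big[\sum_kR(v_k)\Big]^{1/2}, \tag{9}$$

because a positive semidefinite matrix has a unique positive semidefinite square root. In practice, one retrieves each field $Gv_k$ up to an arbitrary phase and arranges these fields as the columns of a matrix. Its left singular vectors are the complex modes $u_n$, and its singular values are the weights $\lambda_n$.

Conversely, suppose that $gg^\dagger\ne g'g'^\dagger$ while $|v_j^\dagger g|=|v_j^\dagger g'|$ for all $j$. The thermal state with $G=gg^\dagger$ is a mixture of coherent states $\alpha g$, where $\alpha$ is a standard complex Gaussian variable. Given $\alpha$, the counts are independent Poisson variables with means $|\alpha|^2|v_j^\dagger g|^2$. Replacing $g$ by $g'$ leaves their distribution unchanged, which completes the proof.

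### D. Squeezed light

An overall phase shift multiplies $F$ by a phase factor and is invisible to photon counting behind passive optics. Everything else can be recovered.

**Result 2.** *If the optics is 2-resolving, $I$ and $C$ determine every zero-mean Gaussian state: $G$ uniquely, and $F$ up to one overall phase.*

First, we extend the data from the actual pixels to arbitrary vectors. Since $G$ is Hermitian and $F$ is symmetric, the function

$$C(v,w)=|v^\dagger Gw|^2+|v^\dagger Fw^*|^2=v^\dagger R(w)v \tag{10}$$

is symmetric in $v$ and $w$. Equation (7) determines every $R(v_k)$. Hence, for any $w$, we know all the numbers

$$v_k^\dagger R(w)v_k=w^\dagger R(v_k)w. \tag{11}$$

The rank of $R(w)$ is at most two, so these numbers determine $R(w)$. We therefore know $C(v,w)$ for all $v$ and $w$, and with it the coefficients of the polynomial

$$C(v,w)=\sum v_x^*w_y^*X_{xy,x'y'}v_{x'}w_{y'},\qquad X_{xy,x'y'}=G_{xy'}G_{yx'}+F_{xy}F^*_{x'y'}. \tag{12}$$

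Second, we eliminate $F$. Its contribution is symmetric in $x'$ and $y'$, so it cancels in

$$A_{xy,x'y'}\equiv X_{xy,y'x'}-X_{xy,x'y'}=G_{xx'}G_{yy'}-G_{xy'}G_{yx'}. \tag{13}$$

Let $A(v,w)$ be the contraction of $A$ defined as in Eq. (12). Equations (4) and (13) give

$$|v_j^\dagger Gv_k|^2=I_jI_k-A(v_j,v_k). \tag{14}$$

The right-hand side is known. The left-hand side is the covariance of a thermal beam with the same $G$, so Result 1 yields $G$.

Finally, Eq. (12) now gives all products $F_{xy}F^*_{x'y'}$, which fix $F$ up to a phase. No assumption on the rank, purity or brightness of the state has been used.

The zero-mean condition cannot be dropped. A displaced squeezed state of one mode and its complex conjugate have the same photon-number distribution, so no passive counting scheme distinguishes them. In general they are not related by a phase shift (see also Ref. [16]).

### E. Number of pixels

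We model a diffuser by independent standard complex Gaussian vectors $\zeta_j$, normalized to satisfy Eq. (3):

$$v_j=S^{-1/2}\zeta_j,\qquad S=\sum_j\zeta_j\zeta_j^\dagger. \tag{15}$$

For $N\ge2r$ and $m\ge4r(N-r)$, such optics is $r$-resolving with probability one. This follows from a known dimension count [20,21], which we recall. A failure requires a Hermitian matrix $Z$ of unit norm and rank at most $2r$ with $\zeta_j^\dagger Z\zeta_j=0$ for all $j$. These matrices form a semialgebraic set of dimension $4r(N-r)-1$. For a fixed $Z$, each of the $m$ equations removes at least one real dimension from its vector $\zeta_j$. The failing choices thus have dimension at most $2mN-m+4r(N-r)-1<2mN$, and so have measure zero.

Consequently, almost every diffuser determines all thermal states with $4N-4$ pixels. For $N\ge4$, it determines all zero-mean Gaussian states with $8N-16$ pixels.

The first number is nearly minimal. A measurement that identifies all pure states in dimension $N$ has at least $4N-3-2h$ outcomes, where $h\le\log_2N$ is the number of ones in the binary expansion of $N-1$ [22]. For 1-resolving optics, $\{v_jv_j^\dagger\}$ is such a measurement. By Result 1, any fixed optics that determines all thermal states must therefore have

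$$m\ge4N-3-2\log_2N, \tag{16}$$

even if correlations of all orders are used. The count for Gaussian states is asymptotically within a factor of two of this limit.

By comparison, fewer than $N^2$ mean intensities always vanish together on some Hermitian $Z\ne0$, and so cannot distinguish $G=\mathbb 1\pm\epsilon Z$. For $N=1000$, the covariance replaces $10^6$ pixels by 3996.

## III. Measurement schemes

Here we consider two optical elements and $M\ge2$ independent frames. The estimates $\hat I$ and $\hat C$ follow from Eqs. (4) and (5) with the sample mean and the unbiased sample covariance. We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert–Schmidt or Euclidean norm. The letters $c$ and $c'$ denote positive numerical constants, which may change between formulas.

### A. Diffuser

For each column of the covariance, we solve the convex problem

$$\hat R_k=\arg\min_{R\ge0}\sum_j\big(v_j^\dagger Rv_j-\hat C_{jk}\big)^2, \tag{17}$$

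and then diagonalize $\hat H=\sum_k\hat R_k$.

**Result 3.** *Let $m\ge c'N$. Except with a probability exponentially small in $m$, the diffuser (15) has the following property. For every zero-mean Gaussian state other than the vacuum, and every $T$,*

$$\frac{\langle\|\hat H-H\|_1\rangle}{\operatorname{tr}H}\le c\sqrt\chi\,\Big(1+\frac m\nu\Big)^2\frac K{\sqrt M},\qquad \chi=\frac m{\nu^2}\sum_jI_j^2. \tag{18}$$

The factor $\chi\ge1$ is read off the mean image. Its average over diffusers is below 2 for any state, because $v_j$ consists of $N$ components of a random unit vector in $\mathbb C^m$, so that $I_j^2$ averages to $(\nu^2+\operatorname{tr}G^2)/[m(m+1)]$. With at least one photon per pixel and temporal mode, a relative error $\epsilon$ thus takes on the order of $K^2/\epsilon^2$ frames, independently of $N$.

To derive Eq. (18), we use Theorem 4 of Ref. [8], with $r=2$ and $p=1$. For $m\ge c'N$, it states that, except with exponentially small probability,

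$$\|R'-R\|_1\le\frac c{\sqrt m}\Big\{\sum_j[\zeta_j^\dagger(R'-R)\zeta_j]^2\Big\}^{1/2} \tag{19}$$

for all $R,R'\ge0$ with $\operatorname{rank}R\le2$. With the same kind of exception, the largest eigenvalue of $S$ is at most $cm$ [23]. Applying Eq. (19) to $S^{-1/2}RS^{-1/2}$ and $S^{-1/2}R'S^{-1/2}$, we find

$$\|R'-R\|_1\le c\sqrt m\,\Big\{\sum_j[v_j^\dagger(R'-R)v_j]^2\Big\}^{1/2}. \tag{20}$$

The residual of $\hat R_k$ in Eq. (17) does not exceed that of $R(v_k)$. The triangle inequality therefore gives

$$\|\hat R_k-R(v_k)\|_1\le2c\sqrt m\,\Big[\sum_j(\hat C_{jk}-C_{jk})^2\Big]^{1/2}. \tag{21}$$

In Appendix A we show that $\langle(\hat C_{jk}-C_{jk})^2\rangle\le c(1+I_j)^2(1+I_k)^2/M$. Averaging Eq. (21) and summing over $k$, we obtain

$$\langle\|\hat H-H\|_1\rangle\le\frac c{\sqrt M}\Big[m\sum_j(1+I_j)^2\Big]^{1/2}\sum_k(1+I_k)\le\frac{c\,(m+\sqrt\chi\,\nu)(m+\nu)}{\sqrt M}. \tag{22}$$

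Since $\operatorname{tr}H\ge\nu^2/K$, Eq. (18) follows.

For thermal light, $H=G^2$ has the coherent modes as its eigenvectors. For squeezed vacuum with squeezing parameters $\xi_n$ and efficiency $\eta$, we have $\lambda_n=\eta\sinh^2\xi_n$ and $F=\sum_n\eta\sinh\xi_n\cosh\xi_n\,u_nu_n^T$. Hence

$$H=\sum_n\lambda_n(2\lambda_n+\eta)\,u_nu_n^\dagger. \tag{23}$$

The same algorithm thus returns the Schmidt modes of degenerate PDC, without the spectral separation of signal and idler used in Ref. [2]. As usual, the error of an individual mode is at most of order $\|\hat H-H\|_1$ divided by the gap around its eigenvalue.

### B. Self-referenced interferometer

The second scheme gives both $G$ and $F$ in closed form and needs fewer frames. It uses one mode of the beam, $a_0$, as a reference for the others, $a_1,\dots,a_{N-1}$. This is the geometry of self-referenced holography [24], where the mean interferogram gives a pure mode. Here we use the fluctuations of the interferogram, and the reference need not be coherent with the rest of the beam.

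The reference is split into $N$ equal parts. One part goes to its own pixel, and each of the others meets one mode $a_x$ on a symmetric three-port splitter. Omitting vacuum inputs, the $3N-2$ pixels detect

$$b_0=\frac{a_0}{\sqrt N},\qquad b_{xp}=\frac1{\sqrt3}\Big(a_x+\frac{\omega^pa_0}{\sqrt N}\Big),\qquad \omega=e^{2\pi i/3},\quad p=0,1,2. \tag{24}$$

In each frame we form

$$z_0=Nn_0,\qquad z_x=\sqrt N\sum_p\omega^pn_{xp}, \tag{25}$$

which we abbreviate as $z=Wn$. Because $\sum_p\omega^p=\sum_p\omega^{2p}=0$, the variable $z_x$ corresponds to $a_0^\dagger a_x$ in normally ordered averages.

Let $g$ and $f$ be the columns of $G$ and $F$ with index 0, and let $\gamma=G_{00}$ and $\varphi=F_{00}$. We choose the overall phase so that $\varphi\ge0$. Wick's theorem gives

$$WI=g,\qquad P\equiv WCW^\dagger=\gamma G+ff^\dagger,\qquad Q\equiv WCW^T=gg^T+\varphi F. \tag{26}$$

For thermal light, $G=P/\gamma$ whenever the reference is not dark. For squeezed light with $\varphi>0$,

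$$\varphi=\sqrt{Q_{00}-\gamma^2},\qquad F=\frac{Q-gg^T}\varphi,\qquad G=\frac{P-ff^\dagger}\gamma. \tag{27}$$

These conditions on the reference explain why fewer pixels are needed than in Eq. (16). Inserting $\hat I$ and $\hat C$ into the formulas defines the estimates $\hat G$ and $\hat F$.

**Result 4.** *Let the reference contain $\gamma\ge N$ photons per temporal mode, and let $T$ be arbitrary. For thermal light and $M\ge c'$, with probability at least 0.9,*

$$\|\hat G-G\|_2\le\frac{c\,\nu}{\sqrt M},\qquad\text{that is,}\qquad\frac{\|\hat G-G\|_2}{\|G\|_2}\le c\sqrt{\frac KM}. \tag{28}$$

*For any zero-mean Gaussian state with $\beta=\varphi/\gamma>0$, and $M\ge c'/\beta^4$, with the same probability*

$$\|\hat G-G\|_2+\|\hat F-F\|_2\le\frac{c\,\nu}{\beta^2\sqrt M}. \tag{29}$$

The proof is given in Appendix B. If the reference is a Schmidt mode of squeezed vacuum, then $\beta=\coth\xi_n>1$. In that case the state is recovered at the same rate as for thermal light.

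### C. Limit on the number of frames

For $T=1$, the scaling in Eq. (28) cannot be improved by any detector, including homodyne detection and joint measurements of all frames.

**Result 5.** *Let $T=1$, $9\le\ell\le N$ and $M\ge\ell^2$. There is a family of thermal states with $\gamma\ge N$ and $0.99\,\ell\le K\le\ell$ such that any measurement and any estimator give*

$$\|\hat G-G\|_2\ge\frac\nu{30\sqrt M} \tag{30}$$

*with probability above $1/2$ for at least one state of the family.*

This follows from the standard lower bound for estimating a Gaussian covariance, adapted in Appendix C. In this regime, the absence of a local oscillator costs only a constant factor in the number of frames.

## IV. Conclusion & Outlook

We have shown that the intensity covariance determines every thermal field exactly when the optics permits phase retrieval of coherent beams. This removes the requirement of a real, non-negative CF, with a nearly minimal number of pixels. About twice as many pixels determine every zero-mean Gaussian state.

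The approach has several advantages. First, it needs one optical setting and no external reference. Second, it assumes nothing about the symmetry or rank of the CF. Third, the modes follow from a convex program or a closed formula, with errors that do not grow with the number of temporal modes per frame.

Its limitations are as follows. The optics must be calibrated, and each pixel must detect a single spatial mode. The bounds include photon noise but not readout noise or pump fluctuations, and their constants are not optimized. For the diffuser, the error bound concerns $H$ and not $G$ and $F$ separately. It remains open whether about $4N$ pixels suffice for all zero-mean Gaussian states, and whether a number of frames proportional to $K$ can be reached without a bright reference mode.

## Appendix A: Statistical error of the covariance

Both schemes use variables $z_x=\sum_jW_{xj}n_j$, where different rows of $W$ involve disjoint sets of pixels. For the diffuser, $W$ is the identity.

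Consider first one temporal mode, and $q\le4$ factors $Y_i=\sum_jy_{ij}n_j$, each equal to $z_x$ or $z_x^*$. Differentiating the identity

$$e^{\sum_j t_jn_j}=\;:\!e^{\sum_j(e^{t_j}-1)b_j^\dagger b_j}\!:$$

gives

$$\langle Y_1\cdots Y_q\rangle=\sum_\pi\Big\langle:\!\prod_{B\in\pi}Y_B\!:\Big\rangle,\qquad Y_B=\sum_j\Big(\prod_{i\in B}y_{ij}\Big)b_j^\dagger b_j, \tag{A1}$$

where $\pi$ runs over the partitions of $\{1,\dots,q\}$. Vacuum inputs drop out of these averages.

For normalized annihilation operators $d$ and $d'$, assign to the term $\kappa\,d^\dagger d'$ the *size*

$$|\kappa|\sqrt{(1+\langle d^\dagger d\rangle)(1+\langle d'^\dagger d'\rangle)},$$

and let the sizes of the terms in a sum add. By the Cauchy–Schwarz inequality, the square root bounds both $|\langle d^\dagger d'\rangle|$ and $|\langle dd'\rangle|$. Wick's theorem has at most 105 pairings here. Each average on the right of Eq. (A1) is therefore at most 105 times the product of the sizes of its factors.

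Suppose that every $Y_B$ has size at most $3s_x^{|B|/2}$ for some number $s_x$. Then $\langle|z_x|^4\rangle\le cs_x^2$. The shot-noise terms $\sum_j|W_{xj}|^2n_j$ and $\sum_jW_{xj}^2n_j$ also have mean squares at most $cs_x^2$, since their expansions contain only blocks with $|B|=2$ and 4.

Summing $T$ independent temporal modes multiplies a fourth central moment by at most $3T^2$. The unbiased sample covariance of $z$ and $z'$ is the average of $\tfrac12(z^{(i)}-z^{(i')})(z'^{(i)}-z'^{(i')})$ over all pairs of frames $i<i'$. By Hoeffding's variance bound for such averages, its variance is at most $2/M$ times the mean square of one term. The Cauchy–Schwarz inequality bounds that mean square by $cT^2s_xs_y$ for the variables $z_x$ and $z_y$ or $z_y^*$. The shot-noise subtraction affects only $x=y$.

Dividing by $T$, and writing $\delta$ for the error of an estimate, we obtain

$$\langle|\delta(WCW^\dagger)_{xy}|^2\rangle,\ \langle|\delta(WCW^T)_{xy}|^2\rangle\le\frac{c\,s_xs_y}M,\qquad\langle|\delta(WI)_x|^2\rangle\le\frac{c\,s_x}M. \tag{A2}$$

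For the diffuser, every $Y_B$ equals $b_j^\dagger b_j$, and we can take $s_j=(1+I_j)^2$. This is the estimate used in Eq. (22).

For the interferometer and $x\ge1$, take $s_x=(N+\gamma)(1+G_{xx})$. A block with $|B|=1$ gives $a_0^\dagger a_x$ or its conjugate, of size $\sqrt{(1+\gamma)(1+G_{xx})}\le\sqrt{s_x}$. Each of the three pixels has mean intensity at most $G_{xx}+\gamma/N$. A block with $|B|\ge2$ therefore has size at most

$$3N^{|B|/2}(1+G_{xx}+\gamma/N)\le3s_x^{|B|/2}.$$

For $x=0$, we have $Y_B=N^{|B|-1}a_0^\dagger a_0$, and $s_0=(N+\gamma)^2$ suffices.

## Appendix B: Error of the self-referenced reconstruction

Put $\sigma_x^2=1+G_{xx}$ and $\tau=M^{-1/2}$. We write $\lesssim$ for an inequality up to a numerical constant. Since $\nu\ge\gamma\ge N$,

$$s_x\le4\gamma\sigma_x^2,\qquad\sigma_0^2\le2\gamma,\qquad\sum_x\sigma_x^2\le2\nu. \tag{B1}$$

Also $|G_{xy}|,|F_{xy}|\le\sigma_x\sigma_y$. It follows that $\|G\|_2,\|F\|_2\le2\nu$, that $\|g\|_2,\|f\|_2\le2\sqrt{\gamma\nu}$, and that $\beta\le2$.

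By Eq. (A2) and Markov's inequality, the following bounds hold together with probability at least 0.9:

$$\|\delta P\|_2\lesssim\gamma\nu\tau,\qquad\|\delta g\|_2\lesssim\sqrt{\gamma\nu}\,\tau,\qquad|\delta\gamma|\lesssim\gamma\tau, \tag{B2}$$

$$\|\delta Q\|_2\lesssim\gamma\nu\tau,\qquad\|\delta Q\,e_0\|_2\lesssim\gamma\sqrt{\gamma\nu}\,\tau,\qquad|\delta Q_{00}|\lesssim\gamma^2\tau. \tag{B3}$$

Here $e_0$ is the basis vector of the reference. For $M\ge c'$ we have $\hat\gamma\ge\gamma/2$. For thermal light, $\hat G-G=(\delta P-G\,\delta\gamma)/\hat\gamma$, which proves Eq. (28).

In the general case, let $D=Q-gg^T=\varphi F$. Its error is

$$\delta D=\delta Q-\delta g\,g^T-g\,\delta g^T-\delta g\,\delta g^T,$$

so $\delta D$ obeys the three bounds (B3) as well. Since $D_{00}=\beta^2\gamma^2$, the estimate $\hat\varphi=\hat D_{00}^{1/2}$ is positive for $M\ge c'/\beta^4$ and has relative error $\lesssim\tau/\beta^2$. From $\hat F=\hat D/\hat\varphi$ we then obtain

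$$\|\delta F\|_2\lesssim\frac{\nu\tau}{\beta^2},\qquad\|\delta f\|_2\lesssim\frac{\sqrt{\gamma\nu}\,\tau}{\beta^2},\qquad\|\delta(ff^\dagger)\|_2\lesssim\frac{\gamma\nu\tau}{\beta^2}. \tag{B4}$$

Substituting these bounds into $\hat G-G=[\delta P-\delta(ff^\dagger)-G\,\delta\gamma]/\hat\gamma$ proves Eq. (29).

## Appendix C: Lower bound on the error

Let $\ell$ modes, including the reference, be occupied, with

$$G=\lambda\Big(\mathbb 1+\frac E{10\sqrt M}\Big),\qquad\lambda\ge N. \tag{C1}$$

Here $E$ is a real symmetric $\ell\times\ell$ matrix with zero diagonal and all other elements $\pm1$. The eigenvalues $t_n$ of $E/(10\sqrt M)$ satisfy $|t_n|\le0.1$, so $G$ is positive. Moreover, $\gamma=\lambda$, $\nu=\ell\lambda$ and $0.99\,\ell\le K\le\ell$.

There are $J=\ell(\ell-1)/2\ge36$ free signs. By the Varshamov–Gilbert lemma [25], we can select at least $2^{J/8}$ sign patterns, any two of which differ in at least $J/8$ places. The corresponding matrices are separated by

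$$\|G-G'\|_2\ge\frac{\lambda\sqrt J}{10\sqrt M}\ge\frac\nu{15\sqrt M}. \tag{C2}$$

A thermal state is a mixture of coherent states whose amplitudes are complex Gaussian with covariance $G$. The outcome of any measurement on $M$ frames can therefore be generated from $M$ such amplitude vectors, without knowledge of $G$. The relative entropy between these vectors and those with covariance $\lambda\mathbb 1$ is

$$M\sum_n[t_n-\ln(1+t_n)]\le M\sum_nt_n^2=\frac J{50}. \tag{C3}$$

This bounds the mutual information between the outcome and a uniformly chosen sign pattern. By Fano's inequality [25], the pattern is misidentified with probability at least

$$1-\frac{J/50+\ln2}{(J/8)\ln2}>\frac12. \tag{C4}$$

An estimate with an error below half the separation (C2) would identify the pattern correctly. This proves Eq. (30).
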